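# The Logical Difference for $\mathcal{ELH}^r$ with General Inclusions and under Replacement

Claude

*Autonomous unpublished manuscript*

## Abstract

Konev, Ludwig, Walther, and Wolter (2012) showed that one can decide in polynomial time whether two $\mathcal{ELH}^r$-terminologies agree on all subsumption, instance, or conjunctive queries over a signature $\Sigma$. We extend this result in two directions. First, we consider arbitrary $\mathcal{ELH}^r$-TBoxes $\mathcal T_1,\mathcal T_2$ and subsumption, instance, and rooted conjunctive queries. We decide whether $\mathcal T_1$ has a $\Sigma$-consequence that $\mathcal T_2$ lacks in time $2^{O(k)}n^{O(1)}$, where $k$ measures the non-terminological part of $\mathcal T_2$ alone. The dependence on $k$ is optimal under the Exponential Time Hypothesis, and the statement is false for unrestricted conjunctive queries. Second, we solve the problem, posed in the same paper, of determining the complexity of inseparability with the replacement property. For subsumption, instance, and conjunctive queries it is ExpTime-complete for terminologies and for general TBoxes, and PSpace-complete for acyclic terminologies.

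## 1. Introduction

Large ontologies such as SNOMED CT are revised continually and imported into other ontologies. Their users need to know whether a revision affects the vocabulary $\Sigma$ that they rely on. The *logical difference* between TBoxes $\mathcal T_1$ and $\mathcal T_2$ makes this precise: it consists of the $\Sigma$-queries that follow from $\mathcal T_1$ but not from $\mathcal T_2$. The TBoxes are *inseparable* if the difference is empty in both directions.

For general $\mathcal{EL}$-TBoxes, inseparability is ExpTime-complete (Lutz & Wolter, 2010). The main theorem of Konev et al. (2012) states that it is in PTime for $\mathcal{ELH}^r$-terminologies, for subsumption, instance, and conjunctive queries. This theorem leaves two problems open.

- Both inputs must be terminologies. It gives no bound once either version contains a general concept inclusion.
- Inseparable terminologies can behave differently when they are imported into another ontology. In their conclusion, Konev et al. ask for the complexity of, and algorithms for, strong versions of inseparability that have the *replacement property*.

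We address both problems. The contributions are the following.

- We associate with every TBox $\mathcal T$ a number $k(\mathcal T)\le|\mathcal T|$, which is $0$ for terminologies. For subsumption, instance, and rooted conjunctive queries, emptiness of the difference between *arbitrary* $\mathcal{ELH}^r$-TBoxes is decidable in time $2^{O(k(\mathcal T_2))}n^{O(1)}$ (Theorem 12). In particular, the problem is tractable whenever $\mathcal T_2$ is a terminology. The bound covers all conjunctive queries if $\mathcal T_1$ is a terminology or its role names are in $\Sigma$.

- We show that this result is sharp (Theorem 20). Under the Exponential Time Hypothesis, $2^{O(k)}$ cannot be replaced by $2^{o(k)}$. The parameter cannot be replaced by the number of general inclusions, since one such inclusion causes ExpTime-hardness. For unrestricted conjunctive queries, the problem is ExpTime-hard even when $k(\mathcal T_2)=0$ and $k(\mathcal T_1)\le10$.

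- We prove that strong concept, instance, and query inseparability are ExpTime-complete for $\mathcal{ELH}^r$-terminologies and for general $\mathcal{ELH}^r$-TBoxes, and PSpace-complete for acyclic terminologies (Theorem 21). The same holds for $\mathcal{EL}$.

Two routine constructions are given in the appendix.

## 2. Preliminaries

We use the standard semantics of description logics and, where possible, the notation of Konev et al. (2012). *$\mathcal C$-concepts* are given by

$$C:=\ \top\ \mid\ A\ \mid\ \mathsf{ran}(r)\ \mid\ C\sqcap D\ \mid\ \exists R.C,$$

where $A$ is a concept name, $\mathsf{ran}(r)$ denotes the range of the role name $r$, and $R$ is a non-empty finite set of role names, read as their intersection. A concept is in $\mathcal C^{\mathsf{ran}}$ if all its sets $R$ are singletons, in $\mathcal C^{\sqcap}$ if it does not use $\mathsf{ran}$, and in $\mathcal{EL}$ if both hold. The expression $\exists u.C$ is true everywhere if $C$ is non-empty, and nowhere otherwise.

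We identify a finite set of concepts with its conjunction and write $\mathsf{ran}(R)$ for $\{\mathsf{ran}(r)\mid r\in R\}$. A concept is viewed as a finite tree, in which a node has one child for each conjunct $\exists R.C$. An element of an interpretation is *full* if it satisfies every concept name and has a loop for every role name. A full element satisfies every concept.

An *$\mathcal{ELH}^r$-TBox*, or simply *TBox*, is a finite set of axioms $C\sqsubseteq D$, $\mathsf{ran}(r)\sqsubseteq D$, $\mathsf{ran}(r)\sqcap C\sqsubseteq D$, $C\equiv D$, and $r\sqsubseteq s$, with $C,D\in\mathcal{EL}$. It is a *terminology* if its concept axioms have the forms $A\sqsubseteq D$, $A\equiv D$, $\exists r.\top\sqsubseteq D$, and $\mathsf{ran}(r)\sqsubseteq D$, and no concept name is the left-hand side of two axioms. A terminology is *acyclic* if no concept name depends on itself through axioms of the first two forms. We write $r\sqsubseteq_{\mathcal T}s$ if $\mathcal T\models r\sqsubseteq s$, that is, if a possibly empty chain of role inclusions leads from $r$ to $s$. We write $r\sqsubseteq_{\mathcal T}R$ if this holds for all $s\in R$.

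An *ABox* is a finite set of assertions $\top(a)$, $A(a)$, and $r(a,b)$. A conjunctive query is *rooted* if each of its variables is connected to an answer variable or an individual name. The ABox $\mathcal A_C$ of a concept $C$ is the tree $C$, with root $a_C$, in which each conjunct $\mathsf{ran}(r)$ is realised by an *auxiliary* $r$-predecessor of its own. For every $D$ in $\mathcal C$ or of the form $\exists u.D'$,

$$\mathcal T\models C\sqsubseteq D\quad\text{iff}\quad(\mathcal T,\mathcal A_C)\models D(a_C).\tag{1}$$

### 2.1 Normal Form

A TBox is *normal* if it consists of role inclusions and axioms of the forms

$$\text{(N1)}\ \ b_1\sqcap\dots\sqcap b_l\sqsubseteq B,\qquad\text{(N2)}\ \ \exists r.A\sqsubseteq B,\qquad\text{(N3)}\ \ A\sqsubseteq\exists r.X,$$

where $l\ge0$, $A,B,X$ are concept names, and each $b_i$ is a concept name or of the form $\mathsf{ran}(r)$. By naming subconcepts, one computes from any TBox $\mathcal T$ in polynomial time a normal TBox that entails $\mathcal T$ and to which every model of $\mathcal T$ can be expanded. Axioms of the form (N3) are *generators*. We write a generator $\alpha$ as $A_\alpha\sqsubseteq\exists r_\alpha.X_\alpha$ and set $c_\alpha=X_\alpha\sqcap\mathsf{ran}(r_\alpha)$.

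A normal TBox has *height* $d\ge1$ if there is a map $\mathsf{ht}$ from concept names to $\{0,\dots,d\}$ such that

- $\mathsf{ht}(b_i)\le\mathsf{ht}(B)$ for the concept names $b_i$ in (N1);
- $\mathsf{ht}(A)<\mathsf{ht}(B)$ in (N2);
- $\mathsf{ht}(A)\le1$ and $\mathsf{ht}(X)=0$ in (N3).

### 2.2 Canonical Model

Let $\mathcal T$ be normal and $\mathcal A$ an ABox. Take the individuals of $\mathcal A$ and an element $x_\alpha$ for each generator $\alpha$. Make $B$ true at $a$ if $(\mathcal T,\mathcal A)\models B(a)$, and at $x_\alpha$ if $\mathcal T\models c_\alpha\sqsubseteq B$. Take the edges of $\mathcal A$ and an $r_\alpha$-edge from every element of $A_\alpha$ to $x_\alpha$, and close under the role inclusions. The *canonical model* is the part reachable from the individuals. Its *unravelling* has a separate copy of $x_\alpha$ for each path that leaves an individual and reaches $x_\alpha$ through non-individuals. For a TBox that is not normal, we use a normal form.

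**Lemma 1.** *The canonical model is a model of $(\mathcal T,\mathcal A)$ and is computable in polynomial time. Moreover:*

1. *Its unravelling is a model of $(\mathcal T,\mathcal A)$ that maps homomorphically into every model of $(\mathcal T,\mathcal A)$.*
2. *For $D\in\mathcal C$, $a$ satisfies $D$ iff $(\mathcal T,\mathcal A)\models D(a)$, and likewise for $\exists u.D$. The element $x_\alpha$ satisfies $D$ iff $\mathcal T\models c_\alpha\sqsubseteq D$.*
3. *The concept names at individuals are those derivable from $\mathcal A$, closed under role inclusions, by (N1), by (N2) along edges of $\mathcal A$, and by the following rule: from $A_\alpha$ infer $B$ if $\exists r.A\sqsubseteq B\in\mathcal T$, $r_\alpha\sqsubseteq_{\mathcal T}r$, and $\mathcal T\models c_\alpha\sqsubseteq A$.*

This is standard (cf. Konev et al., 2012, Theorem 2 and Appendix A). Unravelling preserves $\mathcal C$-concepts because all edges that enter $x_\alpha$ carry the same roles. Point 3 holds because the rules are sound and the derivable names already yield a model.

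**Lemma 2.** *Let $\mathcal T$ be normal and $\mathcal T\models C\sqsubseteq B$, with $B$ a concept name. One can delete subtrees of $C$, preserving this entailment, so that every node has at most $|\mathcal T|$ children. If $\mathcal T$ has height $d$, one can also achieve depth at most $d$.*

*Proof.* We use Point 3 of Lemma 1. At every node, keep one witnessing child for each axiom (N2) that applies through a child. By induction from the leaves, the remaining nodes keep their derivable names. For the depth, induction on derivations shows that a name $A$ at a node of depth $j$ is derived from nodes of depth at most $j+\mathsf{ht}(A)$. In the last rule of Point 3 we use $\mathsf{ht}(A_\alpha)\le1\le\mathsf{ht}(B)$. □

### 2.3 Pattern Graphs

A *pattern graph* has finitely many nodes $g$, each with a set $\lambda(g)$ of concept names and concepts $\mathsf{ran}(r)$, and edges $(g,R,g')$. Set

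$$g^0=\top,\qquad g^{n+1}=\lambda(g)\sqcap\textstyle\bigsqcap_{(g,R,g')}\exists R.(g')^n.$$

These concepts become stronger as $n$ grows.

Fix a finite signature $\Sigma$, and let $\mathcal L$ be one of our four classes of concepts. The *$\mathcal L$-graph* of a finite interpretation has the elements as nodes. The set $\lambda(d)$ contains the concept names from $\Sigma$ true at $d$ and, if $\mathcal L$ allows them, the concepts $\mathsf{ran}(r)$, $r\in\Sigma$, true at $d$. Suppose the set $R$ of $\Sigma$-roles from $d$ to $d'$ is non-empty. Then there is an edge $(d,R,d')$ if $\mathcal L$ allows intersections, and there are edges $(d,\{r\},d')$, $r\in R$, otherwise. By induction, $d$ satisfies every $d^n$, and

$$\text{if }d\text{ satisfies a }\Sigma\text{-concept }C\in\mathcal L,\text{ then }\models d^n\sqsubseteq C\text{ for all large }n.\tag{2}$$

## 3. Logical Difference

**Definition 3.** *The concept difference $\mathsf{cDiff}_\Sigma(\mathcal T_1,\mathcal T_2)$ consists of the $\mathcal{ELH}^r$-axioms over $\Sigma$ that follow from $\mathcal T_1$ but not from $\mathcal T_2$. The query difference $\mathsf{qDiff}_\Sigma(\mathcal T_1,\mathcal T_2)$ consists of the pairs $(\mathcal A,q(\vec a))$, with $\mathcal A$ a $\Sigma$-ABox and $q$ a conjunctive $\Sigma$-query, such that $q(\vec a)$ follows from $(\mathcal T_1,\mathcal A)$ but not from $(\mathcal T_2,\mathcal A)$. Restricting to rooted queries gives $\mathsf{rqDiff}$. Restricting to assertions $r(a,b)$ and $D(a)$ with $D\in\mathcal{EL}$ gives the instance difference $\mathsf{iDiff}$.*

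We use $\star$ for one of $\mathsf c,\mathsf i,\mathsf{rq},\mathsf q$. By (1), if one difference in this list is non-empty, then so are the later ones. Two TBoxes are *$\star$-inseparable* w.r.t. $\Sigma$ if $\star\mathsf{Diff}_\Sigma$ is empty in both directions.

A role inclusion over $\Sigma$ that follows from $\mathcal T_1$ but not from $\mathcal T_2$ gives a difference of every kind and is found in polynomial time. In Sections 4 and 5 we therefore assume that there is none. We need four known facts.

**Lemma 4** (Konev et al., 2012, Lemmas 36, 63, 60, and 65)**.**

1. *If $(\mathcal T,\mathcal A)\models A(a)$, then $\mathcal A\models C(a)$ and $\mathcal T\models C\sqsubseteq A$ for some $C\in\mathcal C^{\mathsf{ran}}$ over $\mathsf{sig}(\mathcal A)$.*
2. *If $\mathsf{qDiff}_\Sigma(\mathcal T_1,\mathcal T_2)\neq\emptyset$, then some $\Sigma$-inclusion $r\sqsubseteq s$, $C\sqsubseteq D$, or $C\sqsubseteq\exists u.D$, with $C\in\mathcal C^{\mathsf{ran}}$ and $D\in\mathcal C^\sqcap$, follows from $\mathcal T_1$ but not from $\mathcal T_2$.*
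3. *Let $\mathcal T$ be a terminology with $\mathcal T\models C\sqsubseteq\exists u.D$, for $C,D$ as in Point 2. Then $(\mathcal T,\mathcal A_C)\models D(a)$ for some individual $a$, or $\mathcal T\models b\sqsubseteq\exists u.D$ for some $b$ of the form $A$, $\exists r.\top$, or $\mathsf{ran}(r)$ over $\mathsf{sig}(C)$.*
4. *Given elements $d,e$ of two finite interpretations, one can decide in polynomial time whether every $D$ and $\exists u.D$, with $D\in\mathcal C^\sqcap$ over $\Sigma$, that is true at $d$ is true at $e$.*

**Definition 5** (Strong difference)**.** *A* context *is a TBox $\mathcal O$ with $\mathsf{sig}(\mathcal O)\cap\mathsf{sig}(\mathcal T_1\cup\mathcal T_2)\subseteq\Sigma$. The pair $(\mathcal T_1,\mathcal T_2)$ has a* strong $\star$-difference *w.r.t. $\Sigma$ if, for some context $\mathcal O$,*

$$\star\mathsf{Diff}_{\Sigma\cup\mathsf{sig}(\mathcal O)}(\mathcal T_1\cup\mathcal O,\ \mathcal T_2\cup\mathcal O)\ne\emptyset.$$

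*The TBoxes are* strongly $\star$-inseparable *if neither $(\mathcal T_1,\mathcal T_2)$ nor $(\mathcal T_2,\mathcal T_1)$ has a strong $\star$-difference.*

Strong inseparability has the replacement property, since a union of contexts is a context. The existence of a strong difference depends only on the $\Sigma$-reducts of the models of $\mathcal T_1$ and $\mathcal T_2$, because the other symbols of a context can be renamed.

**Example 6** (Konev et al., 2012)**.** The terminologies $\{A\sqsubseteq\exists r.B,\ A'\equiv\exists r.B'\}$ and $\{A\sqsubseteq\exists r.B,\ A'\sqsubseteq\exists r.B'\}$ are query inseparable w.r.t. $\{A,A',B,B'\}$. In the context $\{B\sqsubseteq B'\}$, only the first entails $A\sqsubseteq A'$.

## 4. The Case of General TBoxes

In this section $\mathcal T_1$ is normal and $\mathcal T_2$ is an arbitrary TBox.

### 4.1 The General Part of a TBox

An equation $A\equiv E$ is a *definition*, and $A$ is *defined*, if the concept name $A$ is the left-hand side of no other equation. Every other equation is read as two inclusions. A concept inclusion is *simple* if its left-hand side is an undefined concept name, $\exists r.\top$, or $\mathsf{ran}(r)$.

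**Definition 7.** *The* general part *$K(\mathcal T)$ is the least set of concepts that contains the left-hand sides of all non-simple inclusions of $\mathcal T$, is closed under subconcepts, and contains $E$ whenever it contains a name with definition $A\equiv E$. Set $k(\mathcal T)=|K(\mathcal T)|$.*

Thus $k(\mathcal T)=0$ for terminologies, and the right-hand sides of inclusions are not counted. Let $K=K(\mathcal T_2)$ and $\mathsf{tp}(C)=\{E\in K\mid\mathcal T_2\models C\sqsubseteq E\}$. A *type* is a set $\kappa\subseteq K$ with $\mathsf{tp}(\kappa)=\kappa$.

Write $E\to F$ if $E$ is $F\sqcap F'$ or $F'\sqcap F$, or if $E\equiv F$ is a definition in $\mathcal T_2$. The *prime* concepts are the concepts $\mathsf{ran}(r)$ and $\exists R.C$, the undefined names, and the names on a $\to$-cycle. Let $\mathsf{pr}(E)=\{E\}$ if $E$ is prime, and $\mathsf{pr}(E)=\bigcup_{E\to F}\mathsf{pr}(F)$ otherwise. This is well defined, $\mathcal T_2\models E\equiv\mathsf{pr}(E)$, and $\mathsf{pr}(E)\subseteq K$ for $E\in K$.

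The next lemma extends Lemma 39 of Konev et al. (2012). Once a type is fixed, the conjuncts of a concept no longer interact.

**Lemma 8.** *Let $C=C_1\sqcap\dots\sqcap C_l\in\mathcal C^{\mathsf{ran}}$, where $l\ge1$ and no $C_j$ is a conjunction. If $C_j=\exists r_j.C_j'$, let $\hat C_j=\exists r_j.\kappa_j$, where $\mathsf{tp}(\mathsf{ran}(r_j)\sqcap C'_j)\subseteq\kappa_j\subseteq K$. Otherwise let $\hat C_j=C_j$. Suppose $\kappa$ is a type with $\mathsf{tp}(\kappa\sqcap\hat C_j)=\kappa$ for all $j$. Then $\mathsf{tp}(C)\subseteq\kappa$. Moreover, if $D$ is prime and $\mathcal T_2\models C\sqsubseteq D$, then for some $j$*

1. *$\mathcal T_2\models\kappa\sqcap\hat C_j\sqsubseteq D$, or*
2. *$D=\exists R.D'$, $r_j\sqsubseteq_{\mathcal T_2}R$, and $\mathcal T_2\models\mathsf{ran}(r_j)\sqcap C'_j\sqsubseteq D'$.*

*Proof.* A disjoint union of canonical models gives a model of $\mathcal T_2$ with elements $d_j$ and $e_j$ that satisfy exactly the consequences of $\kappa\sqcap\hat C_j$ and of $\mathsf{ran}(r_j)\sqcap C'_j$, respectively. Add an element $d$ as follows.

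- It receives copies of all edges leaving the $d_j$, and an $s$-edge to $e_j$ whenever $r_j\sqsubseteq_{\mathcal T_2}s$.
- It has a new full element as an $r$-predecessor whenever some $d_j$ satisfies $\mathsf{ran}(r)$.
- A prime name holds at $d$ iff it holds at some $d_j$. Any other name $A$ holds at $d$ iff $\mathsf{pr}(A)$ does.

The old elements satisfy the same concepts as before, and any concept $E$ holds at $d$ iff $\mathsf{pr}(E)$ does. Hence $d$ satisfies $C$ and everything that is true at some $d_j$.

A prime concept true at $d$ is true at some $d_j$, or is of the form $\exists R.D'$ and witnessed by some $e_j$. If in the latter case $D'\in K\cup\{\top\}$, then it is true at $d_j$ as well, by the choice of $\kappa_j$. Since $\kappa$ is a type, the members of $K$ true at $d$ are therefore exactly those in $\kappa$. It follows that if the left-hand side of an inclusion holds at $d$, then it holds at some $d_j$. So $d$ satisfies all inclusions.

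Definitions of non-prime names hold at $d$ by construction. Let $A\equiv E$ be a definition with $A$ on a cycle. If $A$ holds at $d$, then $A$ and $E$ hold at some $d_j$, so $E$ holds at $d$. If $E$ holds at $d$, then so does a name $A'\in\mathsf{pr}(E)$ on that cycle. Then $A'$ holds at some $d_j$, and $\mathcal T_2\models A'\sqsubseteq A$, so $A$ holds at $d$.

We have built a model of $\mathcal T_2$, and both claims can be read off at $d$. □

### 4.2 Difference Witnesses

For two terminologies, every difference has a witness with an atomic side. This fails when $\mathcal T_1$ is general.

**Example 9.** Let $\mathcal T_1=\{\exists r.A\sqsubseteq\exists r.B\}$, $\mathcal T_2=\emptyset$, and $\Sigma=\{A,B,r\}$. The concept difference is non-empty. It contains no inclusion with a concept name on the right, and none with a concept name, $\exists r.\top$, or $\mathsf{ran}(r)$ on the left.

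We replace atomic right-hand sides by polynomially many *tests*. Fix $\star\in\{\mathsf c,\mathsf i,\mathsf{rq}\}$. Take a canonical model of $\mathcal T_1$ that contains every $x_\alpha$. Form its $\mathcal C^\sqcap$-graph if $\star=\mathsf{rq}$, and its $\mathcal{EL}$-graph otherwise. A *test* is one of the following sequences $\varphi=(\varphi^n)_{n\geq0}$ of prime concepts:

- a prime name in $\mathsf{sig}(\mathcal T_2)\cup\Sigma$, or a fresh name $\mathsf{Nil}$, as a constant sequence;
- a subconcept $\exists r.E$ of $\mathcal T_2$, as a constant sequence;
- $\varphi_{\alpha,R}=(\exists R.x_\alpha^n)_{n\ge0}$, where $R$ labels an edge entering $x_\alpha$.

A concept $C$ *passes* $\varphi$ if $\mathcal T_2\models C\sqsubseteq\varphi^n$ for all $n$. Tests of the last two kinds are *existential*. For these write $\varphi^n=\exists R_\varphi.D_\varphi^n$, and set

$$\mathsf{next}(\exists r.E)=\mathsf{pr}(E),\qquad\mathsf{next}(\varphi_{\alpha,R})=\textstyle\bigcup_{A\in\lambda(x_\alpha)}\mathsf{pr}(A)\ \cup\ \{\varphi_{\beta,R'}\mid(x_\alpha,R',x_\beta)\text{ is an edge}\}.$$

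Then $\mathcal T_2\models C\sqsubseteq D^n_\varphi$ for all $n$ iff $C$ passes every test in $\mathsf{next}(\varphi)$.

A *premise* is a $\Sigma$-concept in $\mathcal C^{\mathsf{ran}}$. For $\star=\mathsf c$ it must also have the form $C$ or $\mathsf{ran}(r)\sqcap C$ with $C\in\mathcal{EL}$. An ABox is *role-splitting* if all edges entering any one individual carry the same role name. A $\mathcal C^{\mathsf{ran}}$-concept that holds in such an ABox is equivalent to a concept of one of these two forms, since $\mathsf{ran}(r)$ is redundant directly below $\exists r$.

The *critical pairs* are the pairs $(A,\varphi)$ with $A\in\Sigma$ and $\varphi\in\mathsf{pr}(A)$, and the pairs $(A_\alpha,\varphi_{\alpha,R})$. A *witness* for $(A,\varphi)$ is a premise $C$ with $\mathcal T_1\models C\sqsubseteq A$ that does not pass $\varphi$.

**Lemma 10.** *$\star\mathsf{Diff}_\Sigma(\mathcal T_1,\mathcal T_2)\ne\emptyset$ iff some critical pair has a witness. If all role names of $\mathcal T_1$ are in $\Sigma$, then the criterion for $\mathsf{rq}$ also holds for $\mathsf q$.*

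*Proof.* A witness $C$ gives an inclusion $C\sqsubseteq A$ or $C\sqsubseteq\varphi^n_{\alpha,R}$ over $\Sigma$ that follows from $\mathcal T_1$ only. By (1), this is a difference of the required kind.

Conversely, suppose there is no witness. Let $\mathcal A$ be a $\Sigma$-ABox. For $\star=\mathsf c$ it suffices, by (1), to consider role-splitting $\mathcal A$. If $(\mathcal T_1,\mathcal A)\models A(a)$, then Lemma 4 gives a premise $C$ with $\mathcal A\models C(a)$ and $\mathcal T_1\models C\sqsubseteq A$. Hence $(\mathcal T_2,\mathcal A)$ entails

- all $\Sigma$-assertions $A(a)$ and $r(a,b)$ entailed by $(\mathcal T_1,\mathcal A)$, and
- all $\varphi^n_{\alpha,R}(a)$ such that $(\mathcal T_1,\mathcal A)\models A_\alpha(a)$.

By (2) and induction on $D$, these assertions imply every $D(a)$, with $D\in\mathcal{EL}$ over $\Sigma$, that holds in the canonical model of $(\mathcal T_1,\mathcal A)$.

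For $\star=\mathsf{rq}$, the assertions describe, to any finite depth, the $\Sigma$-reduct of the part of the unravelling that is connected to the individuals by $\Sigma$-edges. Every match of a rooted $\Sigma$-query lies in that part. If all role names of $\mathcal T_1$ are in $\Sigma$, that part is the whole unravelling. □

### 4.3 Tractability

We encode all premises that fail a test into one ABox $\mathcal A^*$. It has an individual $o$, and an individual $(\kappa,\varphi)$ for every type $\kappa$ and test $\varphi$ that $\kappa$ does not pass. Call $E$ *safe* for $(\kappa,\varphi)$ if $\mathsf{tp}(\kappa\sqcap E)=\kappa$ and $\kappa\sqcap E$ does not pass $\varphi$. For $\xi=(\kappa,\varphi)$, $\xi'=(\kappa',\varphi')$, and $A,r\in\Sigma$, the ABox contains

- $\top(\xi)$, and $A(\xi)$ if $A$ is safe for $\xi$;
- $r(o,\xi)$ if $\mathsf{ran}(r)$ is safe for $\xi$;
- $r(\xi,\xi')$ if $\exists r.\kappa'$ is safe for $\xi$, $\mathsf{ran}(r)$ is safe for $\xi'$, and $\varphi'\in\mathsf{next}(\varphi)$ in case $\varphi$ is existential with $r\sqsubseteq_{\mathcal T_2}R_\varphi$.

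**Lemma 11.** *Let $C\in\mathcal C^{\mathsf{ran}}$ be a $\Sigma$-concept.*

1. *If $C$ holds at $(\kappa,\varphi)$ in $\mathcal A^*$, then $\mathsf{tp}(C)\subseteq\kappa$ and $C$ does not pass $\varphi$.*
2. *If $C$ does not pass $\varphi$, then $C$ holds at $(\mathsf{tp}(C),\varphi)$ in $\mathcal A^*$.*

*Proof.* Both points are proved by induction on the depth of $C$.

1. Let each conjunct $\exists r_j.C'_j$ be witnessed by $(\kappa_j,\varphi_j)$. By induction, $\mathsf{ran}(r_j)\sqcap C_j'$ has its type in $\kappa_j$ and does not pass $\varphi_j$. By construction, every $\hat C_j$ is safe for $(\kappa,\varphi)$. So Lemma 8 applies and gives $\mathsf{tp}(C)\subseteq\kappa$.

   Suppose $C$ passes $\varphi$. Then one of the finitely many alternatives in Lemma 8 holds for infinitely many $\varphi^n$, and hence for all of them. The first alternative contradicts safety. The second gives $r_j\sqsubseteq_{\mathcal T_2}R_\varphi$ and shows that $\mathsf{ran}(r_j)\sqcap C'_j$ passes all tests in $\mathsf{next}(\varphi)$. But $\varphi_j$ is one of these.

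2. The pair $\xi=(\mathsf{tp}(C),\varphi)$ is an individual, and every $\mathcal T_2$-consequence of $C$ is safe for it. This covers the conjuncts $A$ and $\mathsf{ran}(r)$.

   For a conjunct $\exists r.C'$, put $C''=\mathsf{ran}(r)\sqcap C'$. If $\varphi$ is existential and $r\sqsubseteq_{\mathcal T_2}R_\varphi$, then $C''$ fails some $\varphi'\in\mathsf{next}(\varphi)$. Otherwise take $\varphi'=\mathsf{Nil}$. By induction, $C''$ holds at $\xi'=(\mathsf{tp}(C''),\varphi')$, and $\mathsf{ran}(r)$ is safe for $\xi'$. Since $\mathcal T_2\models C\sqsubseteq\exists r.\mathsf{tp}(C'')$, we have $r(\xi,\xi')\in\mathcal A^*$. □

**Theorem 12.** *Let $\mathcal T_1,\mathcal T_2$ be arbitrary $\mathcal{ELH}^r$-TBoxes and $\Sigma$ a signature, of total size $n$. For $\star\in\{\mathsf c,\mathsf i,\mathsf{rq}\}$, one can decide whether $\star\mathsf{Diff}_\Sigma(\mathcal T_1,\mathcal T_2)=\emptyset$ in time $2^{O(k(\mathcal T_2))}n^{O(1)}$. The same holds for $\star=\mathsf q$ if $\mathcal T_1$ is a terminology or all its role names are in $\Sigma$.*

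*Proof.* The ABox $\mathcal A^*$ can be built within this time, and instance checking is polynomial. Let $\star\in\{\mathsf i,\mathsf{rq}\}$. By Lemmas 4 and 11, $(A,\varphi)$ has a witness iff $(\mathcal T_1,\mathcal A^*)$ entails $A$ at $(\kappa,\varphi)$ for some $\kappa$. Now apply Lemma 10.

For $\star=\mathsf c$, take a copy $\xi_t$ of every individual for each role name $t\in\Sigma$ and for a dummy value $t$. Assert $\top(\xi_t)$, assert $A(\xi_t)$ if $A(\xi)\in\mathcal A^*$, and assert $r(\xi_t,\xi'_r)$ if $r(\xi,\xi')\in\mathcal A^*$. The result is role-splitting, and a premise holds at $\xi$ iff it holds at some $\xi_t$. The same argument therefore applies.

For $\star=\mathsf q$ with all role names of $\mathcal T_1$ in $\Sigma$, use Lemma 10. Suppose instead that the input $\mathcal T_1$ is a terminology. By Points 2 and 3 of Lemma 4, a query difference yields a rooted difference or a $\Sigma$-inclusion $b\sqsubseteq\exists u.D$ that follows from $\mathcal T_1$ only. The latter is detected by applying Point 4 to the two canonical models of $\mathcal A_b$, for each $b$. Any failure of that test is a query difference. □

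The algorithm also lists the critical pairs that have a witness. They give a finite summary of the concept, instance, or rooted difference.

## 5. Strong Difference

Let $\star\in\{\mathsf c,\mathsf i,\mathsf q\}$. We may assume that $\mathcal T_1$ and $\mathcal T_2$ are normal and share only symbols from $\Sigma$. We first show that a separating context needs only polynomially many inclusions between concepts, although these may be very large. We then search for them with an alternating algorithm.

### 5.1 Traces

Let $\mathcal L_{\mathsf c}$ consist of the concepts $\mathsf{ran}(R)\sqcap C$ with $C\in\mathcal C^\sqcap$ and $R$ possibly empty. Set

$$\mathcal L_{\mathsf i}=\mathcal L_{\mathsf q}=\mathcal C,\qquad\mathcal R_{\mathsf c}=\mathcal R_{\mathsf i}=\mathcal C^{\mathsf{ran}},\qquad\mathcal R_{\mathsf q}=\mathcal C\cup\{\exists u.D\mid D\in\mathcal C\}.$$

**Definition 13.** *A* $\star$-trace *consists of*

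- *a set $\mathcal H$ of role inclusions over $\Sigma$;*
- *distinct pairs $(\alpha_1,B_1),\dots,(\alpha_m,B_m)$ and a name $B$, where the $\alpha_i$ are generators of $\mathcal T_1$ and $B_i,B$ are concept names in $\mathsf{sig}(\mathcal T_1)\cup\Sigma$;*
- *$\Sigma$-concepts $C_i\in\mathcal C^{\mathsf{ran}}$ and $D_i\in\mathcal C^\sqcap$, where each $D_i$ is a concept name or an existential restriction;*
- *$\Sigma$-concepts $C\in\mathcal L_\star$ and $D\in\mathcal R_\star$.*

*With $\mathcal S_i=\mathcal T_1\cup\mathcal H\cup\{c_{\alpha_j}\sqsubseteq B_j\mid j\le i\}$, we require*

**(t1)** *$\mathcal S_{i-1}\models c_{\alpha_i}\sqsubseteq C_i$ and $\mathcal S_{i-1}\models D_i\sqsubseteq B_i$ for $1\le i\le m$;*

**(t2)** *$\mathcal S_m\models C\sqsubseteq B$ and $\mathcal S_m\models B\sqsubseteq D$;*

**(t3)** *$\mathcal T_2\cup\mathcal H\cup\{C_i\sqsubseteq D_i\mid 1\le i\le m\}\not\models C\sqsubseteq D$.*

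Since the pairs are distinct, $m$ is at most quadratic in the size of the input.

**Lemma 14.** *$(\mathcal T_1,\mathcal T_2)$ has a strong $\star$-difference iff there is a $\star$-trace.*

*Proof.* ($\Leftarrow$) Take fresh concept names $Y_r$ and role names $h_R$. Let $E^Y$ result from $E$ by replacing each $\mathsf{ran}(r)$ with $Y_r$, and $E^h$ by replacing each $\exists R$ with $\exists h_R$. Let $\mathcal O$ consist of $\mathcal H$ and

$$C_i^Y\sqsubseteq D_i^h\ \ (i\le m),\qquad\mathsf{ran}(r)\sqsubseteq Y_r\ \ (r\in\Sigma),\qquad h_R\sqsubseteq r\ \ (r\in R\subseteq\Sigma).$$

This context entails each $C_i\sqsubseteq D_i$. By (t1) and induction, $\mathcal T_1\cup\mathcal O\models\mathcal S_m$. So $\mathcal T_1\cup\mathcal O\models C\sqsubseteq D^Y$.

Take a countermodel for (t3) with an element $d$ in $C$ but not in $D$. Interpreting $Y_r$ as $\mathsf{ran}(r)$ and $h_R$ as the intersection of $R$ gives a model of $\mathcal T_2\cup\mathcal O$. For $\star\in\{\mathsf i,\mathsf q\}$, the pair $(\mathcal A_C,D^Y(a_C))$ is thus a difference.

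For $\star=\mathsf c$, let $C=\mathsf{ran}(R)\sqcap C'$. Before interpreting the fresh symbols, add a full element that is an $r$-predecessor of $d$ whenever $d$ satisfies $\mathsf{ran}(r)$. This changes no $\mathcal C$-concept at the old elements. Then $\mathsf{ran}(h_R)\sqcap(C')^h\sqsubseteq D^Y$ is a difference, where the first conjunct is omitted if $R=\emptyset$.

($\Rightarrow$) Let $\mathcal O$ be a separating context and $\mathcal P$ a normal form of $\mathcal T_2\cup\mathcal O$, using fresh names. Put $\Sigma_{\mathcal P}=\mathsf{sig}(\mathcal P\cup\mathcal O)\cup\Sigma$ and $\Sigma_{\mathcal S}=\mathsf{sig}(\mathcal T_1)\cup\Sigma$. Their intersection is $\Sigma$.

Let $\mathcal H$ consist of all role inclusions over $\Sigma$ that follow from $\mathcal P$. Choose a maximal sequence $(\alpha_i,B_i,C_i,D_i)_{i\le m}$ as in Definition 13 that satisfies (t1) and $\mathcal P\models C_i\sqsubseteq D_i$. Put $\mathcal S=\mathcal S_m$. Assume that there is no trace. Then:

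**(P1)** If $\mathcal S\models c_\alpha\sqsubseteq C'$, $\mathcal P\models C'\sqsubseteq D'$, and $\mathcal S\models D'\sqsubseteq B$, with $C',D'$ of the forms allowed for $C_i,D_i$, then $\mathcal S\models c_\alpha\sqsubseteq B$.

**(P2)** If $\mathcal S\models C\sqsubseteq B$ and $\mathcal S\models B\sqsubseteq D$, with $C\in\mathcal L_\star$ and $D\in\mathcal R_\star$ over $\Sigma$, then $\mathcal P\models C\sqsubseteq D$.

Here (P1) holds by maximality, and (P2) holds because a violation would complete a trace.

By our assumption on role inclusions, $\mathcal S$ and $\mathcal P$ entail the same role inclusions over $\Sigma$. Cutting chains at the roles from $\Sigma$ shows that $\mathcal S\cup\mathcal P$ entails no new role inclusion over $\Sigma_{\mathcal S}$ or over $\Sigma_{\mathcal P}$. It also shows that an inclusion between roles from different sides passes through an *intermediate* role in $\Sigma$.

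By (1) and Lemma 4, there is thus a $\Sigma_{\mathcal P}$-ABox $\mathcal A$ and a $\Sigma_{\mathcal P}$-query that follows from $(\mathcal T_1\cup\mathcal P,\mathcal A)$ but not from $(\mathcal P,\mathcal A)$. For $\star\ne\mathsf q$, the query is $E(a)$ with $E\in\mathcal{EL}$. For $\star=\mathsf q$, it is $E(a)$ or $(\exists u.E)(a)$ with $E\in\mathcal C^\sqcap$. For $\star=\mathsf c$, no individual in $\mathcal A$ has two predecessors. We obtain a contradiction by building a model $\mathcal M$ of $(\mathcal S\cup\mathcal P,\mathcal A)$ that refutes the query.

*The elements.* The *$\mathcal S$-elements* are the $x_\alpha$ for generators $\alpha$ of $\mathcal T_1$. The *$\mathcal P$-elements* are the individuals and, disjointly, the $x_\beta$ for generators $\beta$ of $\mathcal P$. Write

$$x_\alpha\Vdash E\ \text{ if }\mathcal S\models c_\alpha\sqsubseteq E,\qquad x_\beta\Vdash E\ \text{ if }\mathcal P\models c_\beta\sqsubseteq E,\qquad a\Vdash E\ \text{ if }(\mathcal P,\mathcal A)\models E(a).$$

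Let $\Theta(e)$ be the set of $\Sigma$-concepts $C\in\mathcal C^{\mathsf{ran}}$ with $e\Vdash C$. It is closed under conjunction. For $\mathcal X\in\{\mathcal S,\mathcal P\}$, define a set $\ell_{\mathcal X}(e)$ of concept names from $\Sigma_{\mathcal X}$. If $e$ is an $\mathcal X$-element, it consists of those $A$ with $e\Vdash A$. Otherwise it consists of those $A$ with $\mathcal X\models C\sqsubseteq A$ for some $C\in\Theta(e)$.

Let $C^\sharp\in\mathcal L_{\mathsf c}$ be obtained from $C$ by exhaustively rewriting $\exists R.(\mathsf{ran}(s)\sqcap F)$ to $\exists(R\cup\{s\}).F$. Then $\models C^\sharp\sqsubseteq C$, and the two concepts agree in interpretations in which no element has two predecessors. For $\star=\mathsf c$, the relevant unravellings are of this kind, so $e\Vdash C$ implies $e\Vdash C^\sharp$. For every $\star$, (P2) therefore gives:

**(P3)** If $e$ is a $\mathcal P$-element, $B\in\ell_{\mathcal S}(e)$, and $\mathcal S\models B\sqsubseteq D$ with $D\in\mathcal R_\star$ over $\Sigma$, then $e\Vdash D$.

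The sets $\ell_{\mathcal S}(e)$ and $\ell_{\mathcal P}(e)$ agree on $\Sigma$. One inclusion holds by definition. The other is (P1) with $D'=B$ for $\mathcal S$-elements, and (P3) with $D=B$ for $\mathcal P$-elements.

Make the names in $\ell_{\mathcal S}(e)\cup\ell_{\mathcal P}(e)$ true at $e$. Take the edges of $\mathcal A$ and, for every generator $\gamma$ of either TBox, an $r_\gamma$-edge from each element of $A_\gamma$ to $x_\gamma$. Close under the role inclusions of $\mathcal S\cup\mathcal P$. Let $\mathcal M$ be the part reachable from the individuals.

*Claim 1.* Let $E$ be a $\Sigma_{\mathcal P}$-concept true at $e$ in $\mathcal M$, with $E\in\mathcal C^\sqcap$ if $\star=\mathsf q$ and $E\in\mathcal{EL}$ otherwise. If $e$ is a $\mathcal P$-element, then $e\Vdash E$. If $e$ is an $\mathcal S$-element, then $e\Vdash C$ and $\mathcal P\models C\sqsubseteq E$ for some $\Sigma$-concept $C$, which is in $\mathcal C^{\mathsf{ran}}$ if $E\in\mathcal{EL}$.

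We use induction on $E$. Names and conjunctions are immediate. Let $E=\exists R.E'$ be witnessed by $e'$.

- If $e'$ is an individual, then so is $e$, and $e'\Vdash E'$ gives $e\Vdash E$.
- If $e'=x_\beta$ is a $\mathcal P$-element, then $\mathcal P\models A_\beta\sqsubseteq E$ by induction. The claim follows from $A_\beta\in\ell_{\mathcal P}(e)$.
- If $e'=x_\alpha$ is an $\mathcal S$-element, take $C'$ for $E'$ by induction. Let $R'$ contain one intermediate role between $r_\alpha$ and each $r\in R$, and put $C=\exists R'.C'$. Then $\mathcal S\models A_\alpha\sqsubseteq C$ and $\mathcal P\models C\sqsubseteq E$. From $A_\alpha\in\ell_{\mathcal S}(e)$ we get $e\Vdash C$, directly for an $\mathcal S$-element and by (P3) for a $\mathcal P$-element.

*Claim 2.* $\mathcal M$ is a model of $(\mathcal S\cup\mathcal P,\mathcal A)$.

The ABox, role inclusions, and generators hold by construction. Consider an axiom (N1) of $\mathcal X$, and a conjunct $\mathsf{ran}(r)$ of it that is true at $e$. If $e$ is an $\mathcal X$-element, then $e\Vdash\mathsf{ran}(r)$. Otherwise $\mathsf{ran}(t)\in\Theta(e)$ for an intermediate role $t\sqsubseteq_{\mathcal X}r$. In both cases the axiom holds at $e$ by the definition of $\ell_{\mathcal X}(e)$. The axioms (N2) of $\mathcal P$ hold by Claim 1.

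Now let $\exists r.A\sqsubseteq B\in\mathcal S$, and let $e$ have an $r$-successor $e'$ in $A$. If $e'=x_\alpha$ is an $\mathcal S$-element, then $\mathcal S\models A_\alpha\sqsubseteq B$ and so $B\in\ell_{\mathcal S}(e)$.

Otherwise $\mathcal S\models\exists t.C'\sqsubseteq B$ for some $C'\in\Theta(e')$ and an intermediate role $t$ on the edge. If $e$ is a $\mathcal P$-element, then $\exists t.C'\in\Theta(e)$ and we are done. If $e$ is an $\mathcal S$-element, then $e'=x_\beta$ and $\mathcal P\models C\sqsubseteq A_\beta$ for some $C\in\Theta(e)$. We have $\mathcal P\models A_\beta\sqsubseteq\exists t.C'$. The unravelling for $\{A_\beta(a)\}$ is a tree, so $\mathcal P\models A_\beta\sqsubseteq(\exists t.C')^\sharp$. The latter concept is an existential restriction in $\mathcal C^\sqcap$. Hence (P1) gives $B\in\ell_{\mathcal S}(e)$.

*Claim 3.* Let $\star=\mathsf q$, let $e$ be in $\mathcal M$, and let $e\Vdash C$, where $C$ is over $\Sigma$ if $e$ is an $\mathcal S$-element. Then $C$ is non-empty in every model of $(\mathcal P,\mathcal A)$.

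We use induction along a path from an individual to $e$. The claim is clear for individuals. If $e=x_\beta$ is a $\mathcal P$-element, its predecessor has $A_\beta$ in $\ell_{\mathcal P}$. By induction $A_\beta$ is non-empty in every model, and hence so are $c_\beta$ and $C$.

If $e$ is an $\mathcal S$-element, let $e_0$ be the last $\mathcal P$-element on the path and $x_\alpha$ the next element. Then $A_\alpha\in\ell_{\mathcal S}(e_0)$ and $\mathcal S\models A_\alpha\sqsubseteq\exists u.C$. By (P3), $e_0\Vdash\exists u.C$. This suffices if $e_0$ is an individual. If $e_0=x_\beta$, apply the induction hypothesis to $c_\beta$.

By Claim 2, $\mathcal M$ satisfies the query. By Claims 1 and 3, the query then follows from $(\mathcal P,\mathcal A)$, a contradiction. □

### 5.2 Deciding the Existence of a Trace

A *plan* fixes $\mathcal H$, the pairs $(\alpha_i,B_i)$, and $B$, and thereby the TBoxes $\mathcal S_i$. Let $G$ be the disjoint union of

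- the $\mathcal C^{\mathsf{ran}}$-graphs of the canonical models of $(\mathcal S_{i-1},\mathcal A_{c_{\alpha_i}})$, whose root individuals we call $g_i$, and
- the graph of the canonical model of $(\mathcal S_m,\{B(a)\})$, taken for $\mathcal C$ if $\star=\mathsf q$ and for $\mathcal C^{\mathsf{ran}}$ otherwise.

A plan is either *local*, with $g_0=a$, or *global*, in which case it chooses any node $g_0$ of the last graph. Global plans are allowed only for $\star=\mathsf q$. Plans have polynomial size.

A *certificate* for a plan consists of concepts $C,D_1,\dots,D_m$ and an annotated graph. The concepts have the forms in Definition 13 and satisfy $\mathcal S_{i-1}\models D_i\sqsubseteq B_i$ and $\mathcal S_m\models C\sqsubseteq B$. The elements of the graph are

- the individuals of $\mathcal A_C$;
- for some of the existential $D_i$, all non-root nodes of $D_i$, of which the topmost is called $z_i$;
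- at most $|\mathcal T_2|$ further elements.

The $z_i$ and the further elements form the *core*. The graph contains the edges of $\mathcal A_C$ and of the $D_i$ between its elements, labelled by supersets of their role sets. All other edges end in the core. There is at most one edge per ordered pair.

Each element $d$ has a set $\tau(d)$ of concept names and concepts $\mathsf{ran}(r)$. These sets and the edge labels are over $\mathsf{sig}(\mathcal T_2)\cup\Sigma$. It also has a *rank function* $\rho_d:G\to\{0,\dots,N,\infty\}$, where $N$ is $|G|$ times the size of the core. A finite rank certifies that $d$ fails some $g^n$. At every $d$ we require:

**(c1)** The label $R$ of each edge leaving $d$ is closed under the role inclusions of $\mathcal T_2\cup\mathcal H$, and $\mathsf{ran}(R)\subseteq\tau(d')$ for its target $d'$.

**(c2)** $\tau(d)$ contains the names that $C$ or $D_i$ prescribes at $d$. The concept inclusions of $\mathcal T_2$ hold at $d$ when names and ranges are read from $\tau$.

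**(c3)** If $\rho_d(g)<\infty$, then $\lambda(g)\not\subseteq\tau(d)$, or there is an edge $(g,R,g')$ such that $\rho_{d'}(g')\le\rho_d(g)$ for all $R$-successors $d'$ of $d$, with strict inequality if $d'$ is in the core.

**(c4)** Let $i\ge1$ and $\rho_d(g_i)=\infty$. If $D_i$ is a name, then $D_i\in\tau(d)$. If $D_i=\exists R.D'$, then $z_i$ is present and is an $R$-successor of $d$.

**(c5)** $\rho_d(g_0)<\infty$ if $d=a_C$ or the plan is global.

A certificate is *small* if the nodes of $C$ and the $D_i$ have at most $|\mathcal S_m|$ children. If $\mathcal T_1$ is given with a height, their depth must also be at most that height.

**Lemma 15.** *If there is a $\star$-trace, then some plan has a small certificate. If some plan has a certificate, then there is a $\star$-trace.*

*Proof.* Take a trace. By (2), we can replace $C_i$ by $g_i^n$, and $D$ by $g_0^n$ or $\exists u.g_0^n$, for large $n$ and suitable $g_0$. The TBoxes $\mathcal S_i$ are normal and inherit the height of $\mathcal T_1$. By Lemma 2 we can prune $C$ and the $D_i$ to the required size, keeping the top edge of each $D_i$. These steps weaken the inclusions $C_i\sqsubseteq D_i$ and strengthen $C\sqsubseteq D$, so (t3) is preserved.

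Express each $C_i\sqsubseteq D_i$ by normal axioms. Axioms (N1) and (N2) derive a fresh name for the root of $D_i$ from $C_i$. Every other node $v$ of $D_i$ gets a fresh name $Z_v$ and one generator, which leads from the name of its parent to $Z_v$ through a fresh subrole of the required roles. The name of each node implies the concept names at that node.

Take the canonical model of these axioms together with $\mathcal T_2\cup\mathcal H$ and $\mathcal A_C$. Each $Z_v$ holds only at the element of its own generator. So the model has the required shape, with the elements for the generators of $\mathcal T_2$ as the further elements. By (t3), $D$ fails at $a_C$.

Let $\tau(d)$ record the names and ranges true at $d$. Let $\mathsf{rk}(d,g)$ be the least $j$ such that $d$ fails $g^j$, or $\infty$ if there is none. Put $\rho_d(g)=\infty$ in the latter case, and otherwise

$$\rho_d(g)=|\{(c,g')\mid c\text{ in the core},\ g'\in G,\ \mathsf{rk}(c,g')<\mathsf{rk}(d,g)\}|.$$

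Suppose $\mathsf{rk}(d,g)$ is finite and $\lambda(g)\subseteq\tau(d)$. Then there is an edge $(g,R,g')$ with $\mathsf{rk}(d',g')<\mathsf{rk}(d,g)$ for all $R$-successors $d'$. Thus $\rho_{d'}(g')\le\rho_d(g)$. If $d'$ is in the core, the pair $(d',g')$ is counted on the right but not on the left. This proves (c3), and the other conditions are immediate.

Conversely, read a certificate as an interpretation, with concept names given by $\tau$. By (c1), $\tau(d)$ contains all ranges true at $d$. So we have a model of $\mathcal T_2\cup\mathcal H$ in which $a_C$ satisfies $C$.

The edges that end outside the core form an acyclic graph. We use induction on $\rho_d(g)$ and then on the length of the longest path from $d$ in that graph. By (c3), if $\rho_d(g)<\infty$, then $d$ fails $g^n$ for large $n$. Choose one $n$ that works for all such $d$ and $g$. By (c4), the model satisfies every $g_i^n\sqsubseteq D_i$. By (c5), $a_C$ fails $D=g_0^n$, or $D=\exists u.g_0^n$ for a global plan. With $C_i=g_i^n$ we obtain a trace. □

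The following lemma is proved in Appendix A.

**Lemma 16.** *Given an acyclic terminology $\mathcal T_1$, a TBox $\mathcal T_2$, and $\Sigma$, one can compute in polynomial time $\mathcal T_1',\mathcal T_2',\Sigma'$ such that $\mathcal T'_1$ is normal and has height $|\mathcal T_1|+1$, and $(\mathcal T_1,\mathcal T_2)$ has a strong $\star$-difference w.r.t. $\Sigma$ iff $(\mathcal T'_1,\mathcal T'_2)$ has one w.r.t. $\Sigma'$.*

**Theorem 17.** *For $\star\in\{\mathsf c,\mathsf i,\mathsf q\}$ and arbitrary $\mathcal{ELH}^r$-TBoxes, the existence of a strong $\star$-difference is decidable in ExpTime. It is decidable in PSpace if $\mathcal T_1$ is an acyclic terminology.*

*Proof.* We search for a small certificate with an alternating algorithm. It first guesses and stores a plan, the core with its annotations, and the top of each $D_i$, which is a name or a role set $R$. For a name, it checks $\mathcal S_{i-1}\models D_i\sqsubseteq B_i$. For a role set, it guesses a set $W$ of names with $\mathcal S_{i-1}\models\exists R.W\sqsubseteq B_i$ and assigns $W$ to the topmost non-root node as its *obligation*. The root of $C$ receives an annotation and the obligation $\{B\}$. The algorithm also guesses the edges leaving the further elements and checks (c1)–(c5) there.

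It then branches universally into the trees. At a node $v$ with incoming role set $R_v$ (empty at the root of $C$) and obligation $W_v$, it guesses

- the set $F_v$ of concept names and permitted concepts $\mathsf{ran}(r)$ that are conjuncts at $v$;
- the children of $v$, with their role sets $R_j$, obligations $W_j$, edge labels, and annotations;
- the edges from $v$ into the core, and the auxiliary predecessors of $v$ with their annotations and edges.

It checks (c1)–(c5) at $v$ and its auxiliary predecessors. For the appropriate $\mathcal S_i$ it also checks

$$\mathcal S_i\models\mathsf{ran}(R_v)\sqcap F_v\sqcap\textstyle\bigsqcap_j\exists R_j.W_j\sqsubseteq W_v.$$

It then continues universally with the children. In a tree $D_i$ that is not part of the graph, only the displayed check is made.

By induction from the leaves, the displayed checks imply the required entailments for $C$ and the $D_i$. Conversely, by Point 3 of Lemma 1, they succeed if each non-root node gets all its derivable names as its obligation. So there is a finite accepting computation tree iff there is a certificate with the stated branching bound.

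Each step takes polynomial time, and only polynomially much information is kept. Alternating polynomial space equals ExpTime (Chandra, Kozen, & Stockmeyer, 1981), so Lemmas 14 and 15 give the first claim. In the acyclic case, Lemma 16 lets us bound the depth of the trees polynomially. The algorithm then runs in alternating polynomial time, which equals PSpace. □

If $\mathcal T_1,\mathcal T_2$ and the contexts are restricted to $\mathcal{EL}$, the same proofs apply with $\mathcal H=\emptyset$, $c_\alpha=X_\alpha$, and $\mathcal{EL}$ in place of the other concept classes in traces, pattern graphs, and $\Theta$. The separating context is then $\{C_i\sqsubseteq D_i\mid i\le m\}$, so no symbols outside $\Sigma$ are needed.

## 6. Lower Bounds

Our ExpTime and PSpace lower bounds share one construction. A *tiling instance* consists of an alphabet $\Gamma$, subsets $\Gamma_0,\Gamma_1$, letters $a_0\ne\sharp$ with $\sharp\in\Gamma_0\cap\Gamma_1$, a unary number $n\ge1$, and a set

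$$F\subseteq(\Gamma\setminus\{\sharp\})\times\{1,\dots,n\}\times\Gamma.$$

A *tiling* is a finite full binary tree labelled by $\Gamma$. The root has label $a_0$, exactly the leaves have label $\sharp$, and child number $\sigma\in\{0,1\}$ of any node has its label in $\Gamma_\sigma$. A *defect* is a node labelled $a$ with a descendant at distance $j$ labelled $b$, where $(a,j,b)\in F$. The next lemma is proved in Appendix B.

**Lemma 18.** *For every language in ExpTime, there is a polynomial-time map from words to tiling instances with the following properties. For a word in the language (the* positive *case), some tiling has no defect, even after an infinite $\sharp$-path is appended to every leaf. For other words (the* negative *case), every tiling has a defect. For a language in PSpace, one can also compute a unary $t\geq1$ such that in the positive case all leaves can be put at depth $t$.*

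Write $\exists r^j$ for $j$ nested restrictions, and set

$$\mathsf{Def}=\textstyle\bigsqcap_{a\in\Gamma}\exists r^n.N_a,\qquad\mathsf{Step}(X)=\exists r.(V_0\sqcap X)\sqcap\exists r.(V_1\sqcap X),\qquad\mathsf{Root}=P_{a_0}\sqcap L.$$

The $\mathcal{EL}$-terminology $\mathcal T_0$ contains, for each $b\in\Gamma$,

$$P_b\sqsubseteq\bigsqcap_{\sigma:\,b\in\Gamma_\sigma}V_\sigma\ \sqcap\ \bigsqcap_{a\ne b}\exists r^n.N_a\ \sqcap\bigsqcap_{(a,j,b)\in F}\exists r^{n-j}.N_a.$$

In the *cyclic* version, used for ExpTime, we add $L\equiv\mathsf{Step}(L)$ and give the axiom for $P_\sharp$ the further conjuncts $L$ and $\exists r.P_\sharp$. In the *acyclic* version, used for PSpace, we add $L_0\equiv P_\sharp$ and $L_{j+1}\equiv\mathsf{Step}(L_j)$ for $j<t$, and $L$ is $L_t$. Let $\Sigma_0=\{r\}\cup\{P_a,N_a\mid a\in\Gamma\}$.

**Lemma 19.**

1. *In the positive case, there is an $\mathcal{EL}$-concept $C_0$ over $\Sigma_0$ with $\mathcal T_0\models C_0\sqsubseteq\mathsf{Root}$, and a model $\mathcal I_0$ of $\mathcal T_0$ in which $C_0$ is non-empty and $\mathsf{Def}$ is empty.*
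2. *In the negative case, in every model of $\mathcal T_0$ one can shrink the names in $\mathsf{sig}(\mathcal T_0)\setminus\Sigma_0$ to obtain a model of $\mathcal T_0$ in which every element of $\mathsf{Root}$ reaches an element of $\mathsf{Def}$ by a possibly empty $r$-path. In the cyclic version, it reaches an element of $L\sqcap\mathsf{Def}$.*

*Proof.* The *least* interpretation of the names outside $\Sigma_0$ makes $V_\sigma$ the union of the $P_b$ with $b\in\Gamma_\sigma$. In the acyclic version it evaluates the $L_j$ by their definitions. In the cyclic version it makes $L$ the least set that contains $P_\sharp$ and $\mathsf{Step}(L)$. This satisfies $L\equiv\mathsf{Step}(L)$ whenever $P_\sharp\sqsubseteq\exists r.P_\sharp$ holds.

1. Let $C_0$ describe the tiling from Lemma 18, using $r$ for both children and $P_b$ for the label $b$. Induction from the leaves gives $\mathcal T_0\models C_0\sqsubseteq\mathsf{Root}$. For $\mathcal I_0$, take this tree with its $\sharp$-paths. For each required conjunct $\exists r^l.N_a$, attach a fresh path of length $l$ ending in $N_a$. Use the least interpretation of the other names.

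   The new elements have no descendant at distance $n$. A tree node labelled $a$ can see $N_a$ at distance $n$ only through a path of length $n-j$ attached to a descendant at distance $j$. The case $j=0$ is excluded by the axiom for $P_a$, and $j\ge1$ would be a defect. So $\mathsf{Def}$ is empty.

2. Pass to the least interpretation. An element of $\mathsf{Root}$ satisfies $\mathsf{Step}(L)$, or $\mathsf{Step}(L_{t-1})$ in the acyclic version. Unfold the inductive definition at its successors, stopping at elements of $P_\sharp$. This gives a tiling that maps homomorphically into the model, and into $L$ in the cyclic version. The tiling has a defect $(a,j,b)$. The image of its upper node satisfies $\exists r^n.N_{a'}$ for $a'\ne a$ by the axiom for $P_a$, and $\exists r^n.N_a$ by the axiom for $P_b$. □

### 6.1 The Limits of Tractability

**Theorem 20.**

1. *Under the Exponential Time Hypothesis, emptiness of $\star\mathsf{Diff}_\Sigma(\mathcal T_1,\mathcal T_2)$ is not decidable in time $2^{o(k(\mathcal T_2))}n^{O(1)}$ for any $\star$, even if $\mathcal T_1$ is an acyclic $\mathcal{EL}$-terminology.*
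2. *For every $\star$, both emptiness of $\star\mathsf{Diff}_\Sigma(\mathcal T_1,\mathcal T_2)$ and $\star$-inseparability are ExpTime-hard when $\mathcal T_1$ is an $\mathcal{EL}$-terminology and $\mathcal T_2$ is an $\mathcal{EL}$-terminology plus one inclusion.*
3. *For $\star=\mathsf q$, both problems are ExpTime-hard when $\mathcal T_2$ is an $\mathcal{EL}$-terminology, $\mathcal T_1$ is $\mathcal T_2$ plus one inclusion, and $k(\mathcal T_1)\le10$.*

*Proof.* 1. Given a 3-CNF, take a concept name for each literal. Let $\Sigma$ consist of these names and $B$. Let $\mathcal T_1$ state that both literals of the $i$-th variable imply $V_i$, and that $B\equiv\bigsqcap_iV_i$. For each clause, let $\mathcal T_2$ state that the conjunction of the complements of its literals implies $B$.

A satisfying assignment, written as a conjunction $C$, gives the difference $C\sqsubseteq B$. If there is none, every model of $\mathcal T_2$ expands to a model of $\mathcal T_1$: make $V_i$ the union of $B$ and the two literals. The number $k(\mathcal T_2)$ is linear in the number $m$ of clauses. Under the hypothesis, 3-SAT has no $2^{o(m)}$ algorithm (Impagliazzo, Paturi, & Zane, 2001).

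2\. Take the cyclic $\mathcal T_0$, $\Sigma=\Sigma_0\cup\{B\}$, and

$$\mathcal T_1=\mathcal T_0\cup\{B\equiv\mathsf{Root}\},\qquad\mathcal T_2=\mathcal T_0\cup\{B\equiv\mathsf{Root}\sqcap\mathsf{Err},\ \mathsf{Err}\equiv\exists r.\mathsf{Err}\}\cup\{L\sqcap\mathsf{Def}\sqsubseteq\mathsf{Err}\}.$$

Every model of $\mathcal T_1$ expands to a model of $\mathcal T_2$: let $\mathsf{Err}$ hold where an infinite $r$-path starts. So $\mathsf{qDiff}_\Sigma(\mathcal T_2,\mathcal T_1)=\emptyset$. In the positive case, $\mathcal I_0$ with $B$ and $\mathsf{Err}$ empty shows that $C_0\sqsubseteq B\in\mathsf{cDiff}_\Sigma(\mathcal T_1,\mathcal T_2)$.

Consider the negative case. Both TBoxes entail $\mathcal T'=\mathcal T_0\cup\{B\sqsubseteq\mathsf{Root}\}$. Let $\mathcal A$ be a $\Sigma$-ABox with $(\mathcal T_1,\mathcal A)\models B(a)$. Then $(\mathcal T',\mathcal A)\models\mathsf{Root}(a)$, since $B$ can be enlarged to $\mathsf{Root}$ in any model of $\mathcal T'$. If an assertion of $B$ is reachable from $a$, then $(\mathcal T_2,\mathcal A)\models\mathsf{Err}(a)$. Otherwise $(\mathcal T_0,\mathcal A)\models\mathsf{Root}(a)$, as only the part of $\mathcal A$ reachable from $a$ matters, and Lemma 19 gives the same conclusion. Hence $(\mathcal T_2,\mathcal A)\models B(a)$.

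Let $\mathcal A'$ be $\mathcal A$ together with all these assertions $B(a)$. In the unravelled canonical model of $(\mathcal T',\mathcal A')$, the name $P_{a_0}$, and therefore $\mathsf{Root}$, holds at individuals only. Every individual in $\mathsf{Root}$ is in $B$ by the choice of $\mathcal A'$. So this is a model of $(\mathcal T_1,\mathcal A)$ that maps into every model of $(\mathcal T_2,\mathcal A)$. Thus $\mathsf{qDiff}_\Sigma(\mathcal T_1,\mathcal T_2)=\emptyset$.

3\. Let $\mathcal T_2$ be the cyclic $\mathcal T_0$, $\mathcal T_1=\mathcal T_0\cup\{\mathsf{Root}\sqsubseteq\exists h.\mathsf{Def}\}$, and $\Sigma=\Sigma_0$. The set $K(\mathcal T_1)$ consists of $\mathsf{Root}$, $P_{a_0}$, and the eight subconcepts of $\mathsf{Step}(L)$. In the positive case, the ABox $\mathcal A_{C_0}$ and the query $\exists x\,\mathsf{Def}(x)$ form a difference. In the negative case, Lemma 19 turns every model of $\mathcal T_2$ into a model of $\mathcal T_1$ with the same $\Sigma$-reduct, by interpreting $h$ as the total relation. □

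### 6.2 The Complexity of Strong Inseparability

**Theorem 21.** *Strong concept, instance, and query inseparability are*

- *ExpTime-complete for $\mathcal{ELH}^r$-TBoxes and for $\mathcal{ELH}^r$-terminologies;*
- *PSpace-complete for acyclic $\mathcal{ELH}^r$-terminologies.*

*The same holds for $\mathcal{EL}$. The lower bounds hold whether or not contexts and queries are restricted to $\Sigma$.*

*Proof.* The upper bounds follow from Theorem 17 and the remark after it. For the lower bounds we use the mechanism of Example 6, by which a terminology tests whether its context entails given inclusions. Take the cyclic or the acyclic $\mathcal T_0$, let $\Sigma=\Sigma_0\cup\{A,B,Z,\mathsf{Err}\}$, and define:

| $j$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $E_j$ | $Z$ | $Z$ | $\mathsf{Def}$ | $\exists r.\mathsf{Err}$ | $\mathsf{Err}$ |
| $F_j$ | $\mathsf{Err}$ | $\mathsf{Root}$ | $\mathsf{Err}$ | $\mathsf{Err}$ | $\mathsf{Err}$ |

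With fresh role names $h_0,\dots,h_4$, set

$$\mathcal T_2=\mathcal T_0\cup\{A\sqsubseteq\textstyle\bigsqcap_j\exists h_j.E_j,\ \ B\equiv\bigsqcap_j\exists h_j.F_j\}.$$

Obtain $\mathcal T_1$ by adding the conjunct $\exists h_0.\mathsf{Err}$ to the axiom for $A$. Both are terminologies, acyclic if $\mathcal T_0$ is, and $\mathcal T_1\models\mathcal T_2$.

*The positive case.* Let $\mathcal O=\{Z\sqsubseteq C_0,\ \mathsf{Def}\sqsubseteq\mathsf{Err},\ \exists r.\mathsf{Err}\sqsubseteq\mathsf{Err}\}$. Then $\mathcal T_1\cup\mathcal O\models A\sqsubseteq B$. In $\mathcal I_0$, let $Z$ consist of one element $d$ of $C_0$, and let $A,B,\mathsf{Err}$ and the $h_j$ be empty. Add a full element. Add also an element that satisfies only the name $A$, with an $h_0$-edge to $d$ and $h_j$-edges to the full element for $j\ge1$. This is a model of $\mathcal T_2\cup\mathcal O$ that refutes $A\sqsubseteq B$.

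*The negative case.* Let $\mathcal O$ be any context, $\mathcal A$ an ABox over $\Sigma\cup\mathsf{sig}(\mathcal O)$, and $\mathcal I$ a model of $(\mathcal T_2\cup\mathcal O,\mathcal A)$. It suffices to find a model of $(\mathcal T_1\cup\mathcal O,\mathcal A)$ that maps to $\mathcal I$ by a homomorphism for $\Sigma\cup\mathsf{sig}(\mathcal O)$. If $\mathcal I\models A\sqsubseteq B$, take $\mathcal I$ itself. Otherwise all $E_j$ are non-empty in $\mathcal I$, and some $E_j\sqsubseteq F_j$ fails in $\mathcal I$.

Let $\mathcal I'$ be a disjoint copy of $\mathcal I$, shrunk as in Lemma 19. Suppose $E_j\sqsubseteq F_j$ held in $\mathcal I'$ for $j=1,2,3$. Then Lemma 19 would give $Z\sqsubseteq\mathsf{Err}$. Among the concepts in the table only $\mathsf{Root}$ is affected by shrinking, so all five inclusions would hold in $\mathcal I$. Hence, for some $j\ge1$, an element $e$ of $\mathcal I'$ is in $E_j$ but not in $F_j$.

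In the union of $\mathcal I$ and $\mathcal I'$, with the individuals interpreted in $\mathcal I$, replace all $h_i$-edges by the following.

- Every element of $A$ gets an $h_j$-edge to $e$, an $h_i$-edge into $E_i$ for each $i\ne j$, and an $h_0$-edge into $\mathsf{Err}=E_4$.
- Every element of $B$ gets an $h_i$-edge into $F_i$ for each $i$. If $B$ is non-empty, such targets exist in $\mathcal I$.

The definition of $B$ holds, because an element outside $B$ has no $h_j$-successor in $F_j$. The axiom for $A$ in $\mathcal T_1$ holds by construction. The TBox $\mathcal T_0\cup\mathcal O$ does not mention the $h_i$ and holds in both copies. The projection onto $\mathcal I$ is the required homomorphism.

Thus the terminologies are strongly query inseparable in the negative case, and are not strongly concept inseparable in the positive case. Both complexity classes are closed under complement. □

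## 7. Related Work

The closest work is that of Konev et al. (2012). The ideas of encoding all concepts that fail to imply a name into one ABox, and of splitting that ABox by roles, are theirs. Section 4 adds types, which handle general inclusions in $\mathcal T_2$, and tests, which handle the absence of atomic witnesses. Bienvenu, Lutz, and Wolter (2012) use the same encoding for containment of given queries under $\mathcal{EL}$-terminologies. Ludwig and Walther (2014) give a hypergraph method for $\mathcal{ELH}^r$-terminologies, and Feng, Ludwig, and Walther (2015) investigate its extension to general $\mathcal{EL}$-TBoxes. For general $\mathcal{EL}$-TBoxes, the ExpTime upper bound of Lutz and Wolter (2010) was reproved with automata by Lutz, Seylan, and Wolter (2012). Botoeva et al. (2016) survey the area, including rooted queries.

Robustness under replacement is studied by Konev, Lutz, Walther, and Wolter (2009), and strong inseparability for DL-Lite by Kontchakov, Wolter, and Zakharyaschev (2010). Model-theoretic inseparability also has the replacement property, but is undecidable for $\mathcal{EL}$ (Lutz & Wolter, 2010). We know of no earlier decision procedure for strong inseparability in $\mathcal{EL}$.

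The exchange of consequences between two TBoxes in Lemma 14 is in the spirit of theory combination (Nelson & Oppen, 1979). Lemma 18 is a variant of two-player corridor tiling (Chlebus, 1986). Björklund, Martens, and Schwentick (2013) showed, for XML schemas, that deciding whether a single tree pattern can be avoided is ExpTime-hard. Lemma 19 obtains this effect within a terminology.

## 8. Conclusion

For subsumption, instance, and rooted conjunctive queries, the logical difference is tractable as soon as the TBox whose consequences may be missing has a general part of logarithmic size. The other TBox can be arbitrary. For unrestricted conjunctive queries some further hypothesis is necessary. Inseparability with the replacement property is decidable for all $\mathcal{ELH}^r$-TBoxes, but terminologies make it no easier unless they are acyclic.

We have not implemented the algorithms. Our hardness proof for strong inseparability uses contexts with general inclusions, and we leave open the complexity when the union with the context must itself be a terminology.

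## Appendix A. Proofs for Section 5

**Proof of Lemma 16.** We use a structural transformation with polarities (Plaisted & Greenbaum, 1986). Let $E,F$ range over the subconcepts of $\mathcal T_1$ and the concept names in $\Sigma$. Take a fresh name $E^-$ for each $E$, and fresh names $E^+$ and $X_E$ if $E\in\mathcal{EL}$. The TBox $\mathcal T'_1$ consists of the role inclusions of $\mathcal T_1$ and the following axioms, for the concepts in question:

- $A^+\sqsubseteq A^-$, $\ \top\sqsubseteq\top^-$, and $\mathsf{ran}(r)\sqsubseteq\mathsf{ran}(r)^-$;
- $(E\sqcap F)^+\sqsubseteq E^+$, $\ (E\sqcap F)^+\sqsubseteq F^+$, and $E^-\sqcap F^-\sqsubseteq(E\sqcap F)^-$;
- $(\exists r.E)^+\sqsubseteq\exists r.X_E$, $\ X_E\sqsubseteq E^+$, and $\exists r.E^-\sqsubseteq(\exists r.E)^-$;
- $E^-\sqsubseteq F^+$ for $E\sqsubseteq F\in\mathcal T_1$;
- $A^+\sqsubseteq E^+$ and $E^-\sqsubseteq A^-$ for $A\equiv E\in\mathcal T_1$.

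Give height $0$ to $X_E$, $\top^-$, and $\mathsf{ran}(r)^-$. Give height $1$ to all $E^+$ and to $A^-$ for undefined $A$. Set

$$\mathsf{ht}((E\sqcap F)^-)=\max(\mathsf{ht}(E^-),\mathsf{ht}(F^-)),\qquad\mathsf{ht}((\exists r.E)^-)=\mathsf{ht}(E^-)+1,$$

and $\mathsf{ht}(A^-)=\max(1,\mathsf{ht}(E^-))$ for $A\equiv E$. By acyclicity, this is well defined and bounded by $|\mathcal T_1|+1$. All inclusions $E\sqsubseteq F$ of $\mathcal T_1$ are simple, so they have $\mathsf{ht}(E^-)\le1$. Hence $\mathcal T'_1$ has the required height.

Let $\mathcal E=\{A\equiv A^+,\ A\equiv A^-\mid A\in\Sigma\}$, $\mathcal T_2'=\mathcal T_2\cup\mathcal E$, and $\Sigma'=\Sigma\cup\mathsf{sig}(\mathcal E)$. We show that the models of $\mathcal T_1\cup\mathcal E$ and of $\mathcal T'_1\cup\mathcal E$ have the same $\Sigma'$-reducts. In a model of the former, interpret $E^+$, $E^-$, and $X_E$ as $E$.

In a model of the latter, shrink the names $E^-$ to the least sets that satisfy the axioms with such a name on the right. For $A\in\Sigma$ this does not change $A^-$, because $A^+\sqsubseteq A^-$. Interpret every name $A$ of $\mathcal T_1$ as $A^-$. By induction on $E$, the extensions satisfy $E^+\subseteq E=E^-$. So the inclusions of $\mathcal T_1$ hold. For a definition $A\equiv E$ we get $A=A^+\cup E^-=E$, since $A^+\subseteq E^+$.

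Now $(\mathcal T_1,\mathcal T_2)$ has a strong difference w.r.t. $\Sigma$ iff $(\mathcal T_1\cup\mathcal E,\mathcal T'_2)$ has one w.r.t. $\Sigma'$, as $A^+$ and $A^-$ are merely synonyms for $A$. By what we have just shown, this holds iff $(\mathcal T'_1\cup\mathcal E,\mathcal T_2')$ has one. That in turn holds iff $(\mathcal T'_1,\mathcal T'_2)$ has one: add $\mathcal E$ to the context in one direction, and use monotonicity in the other. □

## Appendix B. Proofs for Section 6

**Proof of Lemma 18.** Take an alternating Turing machine for the language that uses polynomial space $n$, and polynomial time in the PSpace case (Chandra et al., 1981). Configurations are words $c_1\cdots c_n$ between end markers $c_0$ and $c_{n+1}$, with the state recorded in the scanned cell. We may assume that every configuration has successors numbered $0$ and $1$, and that halting configurations are their own successors. The $i$-th symbol of successor $\delta$ is $f_\delta(c_{i-1},c_i,c_{i+1})$ for a fixed function $f_\delta$.

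The letters are $\sharp$ and the tuples $(i,\sigma,\delta,w)$, where $1\le i\le n$, $\sigma\in\{0,1\}$, $\delta\in\{0,1,\mathsf{init}\}$, and $w$ is a window of three symbols with the appropriate end marker if $i\in\{1,n\}$. If $\delta=\mathsf{init}$, then $w$ must be the $i$-th window of the initial configuration. The set $\Gamma_\sigma$ consists of $\sharp$ and the tuples with second component $\sigma$. The letter $a_0$ is the tuple that begins with $(1,0,\mathsf{init})$. Below a letter $(i,\sigma,\delta,w)$, the set $F$ forbids:

1. for $i<n$, any child that is not of the form $(i+1,\cdot,\delta,w')$ with $w'$ beginning with the last two symbols of $w$;
2. for $i=n$, any child other than $\sharp$ and the tuples $(1,\cdot,\delta',\cdot)$ with $\delta'\ne\mathsf{init}$;
3. at distance $n$, any tuple $(\cdot,\cdot,\delta',w')$ with $\delta'\in\{0,1\}$ in which the centre of $w'$ is not $f_{\delta'}(w)$;
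4. at distance $n-i+1$, the letter $\sharp$ if the centre of $w$ contains a non-accepting state, and any tuple $(\cdot,\sigma',\delta',\cdot)$ with $\delta'\ne\sigma'$ if it contains a universal state.

In a tiling without defects, every branch consists of complete rows of length $n$, followed by $\sharp$. The first row spells the initial configuration, and every later row spells the successor given by its component $\delta$.

By induction from the leaves, the machine accepts from every such configuration. If the last node of the row has a child $\sharp$, the state is accepting. Otherwise both children begin successors from which the machine accepts, and these are successors $0$ and $1$ if the state is universal. So the word is in the language.

Conversely, writing out an accepting computation tree row by row gives a tiling without defects. Appending $\sharp$-paths creates none, since $\sharp$ is only ever forbidden inside a row or directly after one. In the time-bounded case, repeat accepting configurations until all branches have the same, precomputed, polynomial number of rows. □
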